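\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\HH}{\mathrm H}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[The Franchetta conjecture for LLSS eightfolds]
{A short proof of the generalized Franchetta conjecture for LLSS eightfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fu, Laterveer and Vial that
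generically defined cycles on Lehn--Lehn--Sorger--van Straten eightfolds inject
into cohomology. The reduction to the fourth power of the cubic fourfold is
obtained from the Porteous formula on the Hilbert scheme of twisted cubics,
without stability conditions. The fourth power is then handled by one relation
for the small diagonal, which we obtain by comparing three divisors on a
variety of collinear triples.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{The Franchetta property}
Consider a smooth projective family $\mathcal X\to B$ over a smooth complex
base. A class in the rational Chow ring of a closed fiber $X_b$ is
\emph{generically defined} if it is the restriction of a class on $\mathcal X$.
The family has the \emph{Franchetta property} if, on every closed fiber and in
every codimension, a generically defined class that vanishes in cohomology is
zero. O'Grady \cite{OG} predicted this for universal families of K3 surfaces,
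and the \emph{generalized Franchetta conjecture} of \cite{FLV1} extends the
prediction to locally complete families of polarized hyper-K\"ahler varieties.

\subsection*{LLSS eightfolds}
Lehn, Lehn, Sorger and van Straten \cite{LLSS} showed that the space of twisted
cubics on a smooth cubic fourfold containing no plane contracts to a
hyper-K\"ahler eightfold, the \emph{LLSS eightfold} of the cubic. The purpose
of this note is to give a simpler proof of the main result of \cite{FLV2}.

\begin{thmintro}[Fu--Laterveer--Vial]\label{T:main}
The Franchetta property holds for the universal LLSS eightfold over the moduli
stack of smooth cubic fourfolds containing no plane.
\end{thmintro}

As explained in \cite{FLV2}, the Beauville--Voisin conjecture for the very
general LLSS eightfold follows. For later work on the Chow rings of these
varieties, see \cite{LV}.

\subsection*{Strategy of proof}
Let $B\subset\PP\HH^0(\PP^5,\OO(3))$ be the open set of smooth cubics
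containing no plane, and put $K:=\C(B)$. From now on $Y\subset\PP^5_K$ is the
\emph{generic} cubic fourfold and $Z$ is its LLSS eightfold. As in \cite{FLV2},
Theorem~\ref{T:main} is the combination of two statements.

\begin{thmintro}\label{T:diag}
The diagonal of $Z$ is a finite sum of compositions $\beta\circ\alpha$ with
$\alpha\in\CH^*(Z\times Y^m)$, $\beta\in\CH^*(Y^m\times Z)$ and $m\le4$.
\end{thmintro}

\begin{thmintro}\label{T:cubic}
For $m\le 4$, the cycle class map $\CH^*(Y^m)\to\HH^*(Y^m)$ is injective.
\end{thmintro}

We simplify the proofs of both. In \cite{FLV2}, the first is obtained by
identifying $Z$ with a moduli space of Bridgeland stable objects
\cite{LLMS,LPZ}, making this identification relative through the theory of
stability conditions in families \cite{BLMNPS}, and applying an extension of
Markman's formula for the diagonal \cite{Mar}. In \S\ref{S:diag} we stay on the
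Hilbert scheme of twisted cubics, whose universal curve is defined over $K$
from the outset. We also ask only for a nonzero multiple of the diagonal, and
only away from the copy of $Y$ inside $Z$. This much follows from the
dimensions of some Ext groups and the Porteous formula.

The proof of the second statement in \cite{FLV2} uses stratified projective
bundles, a presentation of the tautological ring in the manner of Yin
\cite{Yin}, and the multiplicative Chow--K\"unneth decomposition of cubics.
That decomposition is established in \cite{Diaz,FLV3} through the
Galkin--Shinder relation and a study of cycles on $F\times Y$ or $F\times F$,
where $F$ is the variety of lines. In \S\ref{S:cubic} we observe that it is
enough for the small diagonal of $Y^3$ to lie in the \emph{ideal} generated by
the hyperplane classes. Modulo that ideal, the required computation takes a few
lines.

Beyond standard intersection theory and sheaf cohomology, we quote only the
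construction of $Z$ and Serre duality in the Kuznetsov component of $Y$. Both
are stated in \S\ref{SS:LLSS}.

\begin{rmk}
The following ideas are taken from earlier work.
\begin{enumerate}[$(i)$]
\item The two-step plan is that of \cite{FLV2}. So is the count of factors in
\S\ref{SS:count}, which combines a filtration due to B\"ulles \cite{Bue} with
an observation of Laterveer on divisors. Boundary terms are treated by
localization as in \cite{FFZ}.
\item The sheaves $E_C$ of \S\ref{SS:LLSS} and their basic properties come from
\cite{AL,SS,LLMS}. Lemma~\ref{L:porteous} is a variant of Markman's key lemma
in \cite{Mar}. It has set-theoretic hypotheses and a weaker conclusion, and
this allows a short proof.
\item Collinear triples were used to decompose small diagonals of hypersurfaces
by Voisin \cite{V12} and Fu \cite{Fu}; see also Xu \cite{Xu} for
multiplicativity results beyond cubics. Proposition~\ref{P:small} is a
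consequence of \cite{Diaz}, and Lemma~\ref{L:lines} is contained in \cite{V08}
and in \cite[\S2]{Diaz}; we prove both directly. Lemma~\ref{L:generic} is the
usual projective bundle argument, used for instance in \cite{FLV1,Diaz}.
\end{enumerate}
\end{rmk}

\subsection*{Conventions}
Chow groups have rational coefficients. Products of $K$-varieties, and cycles
on them, are taken over $K$. For $X$ smooth and projective over $K$ we write
$\HH^*(X):=\HH^*_{\text{\'et}}(X_{\bar K},\Q_\ell)$ and omit Tate twists. The
field $\bar K$ is abstractly isomorphic to $\C$, so results on complex cubic
fourfolds apply to $Y_{\bar K}$. Projective bundles parameterize lines.

\section{The diagonal of an LLSS eightfold}\label{S:diag}

\subsection{Twisted cubics and their sheaves}\label{SS:LLSS}
Let $M$ be the Hilbert scheme of generalized twisted cubics on $Y$. We recall
the construction of $Z$ from \cite[Theorems A and B]{LLSS}, in the form
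summarized in \cite[\S1]{AL}. The universal eightfold is obtained by carrying
out this construction over $B$, so the morphisms $u$ and $j$ below are defined
over $K$.
\begin{enumerate}[(a)]
\item The varieties $M$ and $Z$ are smooth, projective and geometrically
irreducible, of dimensions $10$ and $8$. There are a closed embedding
$j\colon Y\to Z$ and a morphism $u\colon M\to Z$, which is a $\PP^2$-fibration
followed by the blow-up of $j(Y)$. In particular
$\HH^1(M,\OO_M)=\HH^1(Z,\OO_Z)=0$.
\item Put $Z^\circ:=Z\setminus j(Y)$ and $U:=u^{-1}(Z^\circ)$. A curve
$C\in U(\bar K)$ spans a linear space $\Pi\simeq\PP^3$, the cubic surface
$S_C:=Y_{\bar K}\cap\Pi$ is integral, and the twisted ideal sheaf
$L_C:=I_{C/S_C}(2)$ has a resolution
\begin{equation}\label{E:res}
0\to\OO_\Pi(-1)^{3}\to\OO_\Pi^{3}\to L_C\to0.
\end{equation}
\item For $C,C'\in U(\bar K)$, one has $u(C)=u(C')$ if and only if
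$L_C\simeq L_{C'}$.
\end{enumerate}
We also use Kuznetsov's form of Serre duality \cite[\S4]{Kuz}.
\begin{enumerate}[(a)]
\setcounter{enumi}{3}
\item If $E,E'$ are coherent sheaves on a smooth cubic fourfold with
$\HH^*(E(-k))=\HH^*(E'(-k))=0$ for $k=0,1,2$, then
$\Ext^i(E,E')\simeq\Ext^{2-i}(E',E)^\vee$ for all $i$.
\end{enumerate}

For $C\in U(\bar K)$, define a sheaf $E_C$ on $Y_{\bar K}$ by the exact
sequence
\[
0\to E_C\to\HH^0(L_C)\otimes\OO_Y\to L_C\to0.
\]

\begin{lem}\label{L:ext}
Let $C,C'\in U(\bar K)$. The groups $\Ext^i(E_C,E_{C'})$ vanish for $i>2$.
Their dimensions for $i=0,1,2$ are $(1,8,1)$ if $u(C)=u(C')$, and $(0,6,0)$
otherwise.
\end{lem}

\begin{proof}
Write $E,L,E',L'$ for the four sheaves. By \eqref{E:res}, $L(-1)$ and $L(-2)$
have no cohomology, and $\HH^*(L)=\HH^0(L)$ has dimension $3$. Hence (d)
applies to $E$ and $E'$, and it remains to compute $\Hom(E,E')$ and
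$\chi(E,E')$.

Since $L$ is supported in codimension $2$, we have
$E^{\vee\vee}=\HH^0(L)\otimes\OO_Y$ and $L=E^{\vee\vee}/E$. Thus $E$ and $L$
determine each other functorially, and $\Hom(E,E')=\Hom(L,L')$. The sheaves $L$
and $L'$ are torsion-free of rank one on integral surfaces, so a nonzero map
between them is injective. It is then an isomorphism, because their Hilbert
polynomials agree. By (c), $\Hom(E,E')$ has dimension $1$ if $u(C)=u(C')$, and
is zero otherwise.

Riemann--Roch gives $\chi(L,L')=[S_C]\cdot[S_{C'}]=3$. Serre duality on $Y$ and
\eqref{E:res} give $\chi(L,\OO_Y)=\chi(L(-3))=3$. As $\chi(\OO_Y,E')=0$, we get
\[
\chi(E,E')=-\chi(L,E')=\chi(L,L')-3\chi(L,\OO_Y)=-6.\qedhere
\]
\end{proof}

\subsection{A consequence of the Porteous formula}

\begin{lem}\label{L:porteous}
Let $X$ be a smooth quasi-projective variety over a field and let $R\subset X$
be an irreducible closed subset of codimension $8$. Let
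$V^0\xrightarrow{a}V^1\xrightarrow{b}V^2$ be a complex of vector bundles whose
fiber at a geometric point $x$ has cohomology of dimensions $(1,8,1)$ if
$x\in R$, and $(0,6,0)$ otherwise. Then
\[
c_8(V^1-V^0-V^2)=\lambda[R]\quad\text{in }\CH^8(X),\quad\text{for some }
\lambda>0.
\]
\end{lem}

\begin{proof}
Put $\kappa:=V^1-V^0-V^2$. On $X\setminus R$ this is the class of a vector
bundle of rank $6$. Since $\CH^7(X)=\CH^7(X\setminus R)$, we have
$c_7(\kappa)=0$.

Choose a line bundle $N$ such that $V^2\otimes N^\vee$ is globally generated.
Some map $s\colon N\to V^2$ then generates the one-dimensional cokernel of $b$
at the generic point of $R$. So $(b,s)\colon V^1\oplus N\to V^2$ is surjective
outside a proper closed subset of $R$. Removing that subset does not change
$\CH^8(X)$, and we may assume that $W:=\ker(b,s)$ is a subbundle of rank
$\rk V^0+7$.

The map $(a,0)\colon V^0\to W$ drops rank exactly along $R$, which has the
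expected codimension $8$. By the Porteous formula \cite[Theorem 14.4]{Ful},
$c_8(W-V^0)=\lambda[R]$ with $\lambda>0$. Finally,
\[
c_8(W-V^0)=c_8(\kappa+N)=c_8(\kappa)+c_1(N)c_7(\kappa)=c_8(\kappa).\qedhere
\]
\end{proof}

\subsection{Factoring the diagonal: proof of Theorem~\ref{T:diag}}
\label{SS:count}
For $X$ smooth and projective over $K$, let $J_k(X)\subset\CH^*(X\times X)$ be
the span of the compositions $\beta\circ\alpha$ with
$\alpha\in\CH^*(X\times Y^m)$, $\beta\in\CH^*(Y^m\times X)$ and $0\le m\le k$.
This is a graded subspace, and we have to show that $\Delta_Z\in J_4(Z)$. Base
change and the projection formula give
$(\beta\circ\alpha)\cdot(\beta'\circ\alpha')
=(\beta\cdot\beta')\circ(\alpha\cdot\alpha')$,
where the products on the right are formed after pulling back to
$Y^m\times Y^{m'}\times X$ and to $X\times Y^m\times Y^{m'}$. Therefore
\begin{equation}\label{E:mult}
J_k(X)\cdot J_l(X)\subset J_{k+l}(X).
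\end{equation}

The curves $C$ and the surfaces $S_C$ form flat families over $U$, so the $L_C$
are the fibers of a $U$-flat sheaf $\mathcal L$ on $U\times Y$. Let
$p\colon U\times Y\to U$ be the projection. By cohomology and base change,
$\mathcal E:=\ker(p^*p_*\mathcal L\to\mathcal L)$ is $U$-flat with fibers
$E_C$. Using the projections from $U\times U\times Y$, form the perfect complex
\[
Rp_{12*}R\mathcal Hom(p_{13}^*\mathcal E,\,p_{23}^*\mathcal E)
\]
on $U\times U$. Its derived fiber at $(C,C')$ computes $\Ext^*(E_C,E_{C'})$. By
Lemma~\ref{L:ext}, it is represented by a complex of vector bundles
$V^0\to V^1\to V^2$, and Lemma~\ref{L:porteous} applies with
$R:=U\times_{Z^\circ}U$. Indeed, $R$ is a $(\PP^2\times\PP^2)$-fibration over
$Z^\circ$, so it is irreducible of codimension $8$. With
$\kappa:=V^1-V^0-V^2$, we obtain $c_8(\kappa)=\lambda[R]$ with $\lambda>0$.

Extend $-\ch(\mathcal E)^\vee\cdot\td(Y)$ and $\ch(\mathcal E)$ in any way to
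classes $\alpha$ and $\beta$ on $M\times Y$. By Grothendieck--Riemann--Roch,
$\gamma:={}^t\beta\circ\alpha$ restricts to $\ch(\kappa)$ on $U\times U$. Its
homogeneous components $\gamma_i$ lie in $J_1(M)$. Moreover $\gamma_1$ lies in
$J_0(M)$: the vanishing of $\HH^1(M,\OO_M)$ gives
$\CH^1(M\times M)=\CH^1(M)\oplus\CH^1(M)$ over $\bar K$, hence over $K$ by
taking Galois invariants.

Let $\theta\in\CH^8(M\times M)$ be the value at $\gamma_1,\dots,\gamma_8$ of the
universal polynomial expressing $c_8$ in terms of $\ch_1,\dots,\ch_8$. Then
$\theta|_{U\times U}=\lambda[R]$. A monomial of weight $8$ has at most four
factors $\gamma_i$ with $i\ge2$, so $\theta\in J_4(M)$ by \eqref{E:mult}.

Take an ample class $\xi$ on $M$, and let $d>0$ be the degree of $\xi^2$ on the
fibers of $U\to Z^\circ$. Since $\xi^2\times\xi^2\in J_0(M)$, and since
$(u\times u)_*$ is composition with the graph of $u$ and its transpose, we have
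\[
\Theta:=\frac1{\lambda d^2}\,(u\times u)_*\big((\xi^2\times\xi^2)\cdot\theta\big)
\in J_4(Z).
\]
The restriction of $\Theta$ to $Z^\circ\times Z^\circ$ is the diagonal. By the
localization sequence,
\[
\Delta_Z-\Theta=(j\times\id)_*\varepsilon+(\id\times j)_*\varepsilon'
=\varepsilon\circ{}^t\Gamma_j+\Gamma_j\circ\varepsilon'
\]
for some $\varepsilon\in\CH^*(Y\times Z)$ and $\varepsilon'\in\CH^*(Z\times Y)$,
where $\Gamma_j$ is the graph of $j$. The right-hand side lies in $J_1(Z)$, so
$\Delta_Z\in J_4(Z)$.\qed

\section{The Franchetta property for powers of the cubic fourfold}\label{S:cubic}

Let $A:=\HH^0(\PP^5_\C,\OO(3))$ and let $f\in A\otimes K$ be an equation of $Y$.
We write $h$ for the hyperplane class, $h_i$ for its pull-back from the $i$-th
factor of a product, and $I_m\subset\CH^*(Y^m)$ for the ideal
$(h_1,\dots,h_m)$. A partition $\pi$ of the set $\{1,\dots,m\}$ defines a
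partial diagonal $\Delta_\pi\subset Y^m$, on which coordinates in the same
block agree. The small diagonal is denoted $\delta_m$; thus $\delta_1=[Y]$ and
$\delta_2=\Delta_Y$.

\subsection{Generically defined cycles and partial diagonals}

\begin{lem}\label{L:generic}
Let $T$ be a smooth irreducible complex variety and let $\mathcal G$ be a
quotient bundle of $A\otimes\OO_T$ of rank $r$. Let $T_f\subset T_K$ be the
zero scheme of the section of $\mathcal G$ induced by $f$. Then $T_f$ is empty
or smooth of pure codimension $r$, and $\CH^*(T)\to\CH^*(T_f)$ is surjective.
\end{lem}

\begin{proof}
The scheme $T_f$ is the generic fiber of
$\PP(\ker(A\otimes\OO_T\to\mathcal G))\to\PP(A)$. The source is a projective
bundle over $T$, so it is smooth of dimension $\dim T+\dim\PP(A)-r$. This gives
the first claim. Its Chow ring surjects onto that of $T_f$, and is generated
over $\CH^*(T)$ by the hyperplane class of $\PP(A)$, which vanishes on $T_f$.
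\end{proof}

\begin{lem}\label{L:span}
For $m\le4$, the group $\CH^*(Y^m)$ is spanned by $I_m$ and the partial
diagonals.
\end{lem}

\begin{proof}
Given at most four distinct points of $\PP^5$, some product of three linear
forms is nonzero at a chosen one and vanishes at the others. So
Lemma~\ref{L:generic} applies to the space $T$ of $m$-tuples of distinct
points, with $\mathcal G=\bigoplus_i\OO(3h_i)$. It shows that a class on $Y^m$
agrees with a polynomial in the $h_i$ away from the diagonals
$\{y_i=y_k\}\simeq Y^{m-1}$. The difference is a sum of classes pushed forward
from these diagonals. We conclude by induction on $m$ and the projection
formula.
\end{proof}

\subsection{The small diagonal}
Let $G$ be the Grassmannian of lines in $\PP^5$, with tautological subbundle
$\mathcal S$ of rank $2$ and quotient bundle $\mathcal Q$ of rank $4$. Put
$g:=c_1(\mathcal S^\vee)$ and $c:=c_2(\mathcal S^\vee)$. The ninefold
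$P:=\PP(\mathcal S)$ parameterizes pairs $(\ell,x)$ with $x\in\ell$. It carries
the subbundle $\OO(-h)\subset\mathcal S$, so that
\begin{equation}\label{E:c}
c=h(g-h)\quad\text{on }P.
\end{equation}
Let $F\subset G_K$ be the variety of lines on $Y$. It is the zero scheme of $f$
in $\Sym^3\mathcal S^\vee$, hence a smooth fourfold.

\begin{lem}\label{L:lines}
The class $g^3$ is divisible by $c$ in $\CH^*(F)$.
\end{lem}

\begin{proof}
If $x\in\ell\subset Y$, the differential of $f$ at $x$ is nonzero and vanishes
on $\mathcal S_\ell$. It defines a nowhere vanishing section of
$\mathcal Q^\vee(2h)$ on $P|_F$. Modulo $c$, we have
$c_i(\mathcal Q)\equiv g^i$ and, by \eqref{E:c}, $h^2\equiv gh$. Hence
\[
0=c_4(\mathcal Q^\vee(2h))=\sum_{i=0}^4(-2h)^ic_{4-i}(\mathcal Q)
\equiv g^4+(-2+4-8+16)\,g^3h .
\]
Pushing forward to $F$ gives $10g^3\equiv0$ modulo $c$.
\end{proof}

\begin{prop}\label{P:small}
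For $m\ge3$, the small diagonal $\delta_m$ lies in $I_m$.
\end{prop}

\begin{proof}
Since $\delta_m$ is the product of the pull-back of $\delta_3$ with a partial
diagonal, we may assume $m=3$.

The elevenfold $P^{(3)}:=P\times_GP\times_GP$ parameterizes lines $\ell$ with
three points $x_1,x_2,x_3$. The linear forms on $\ell$ that vanish at $x_i$
form a line subbundle
$\mathcal N_i:=(\mathcal S/\OO(-h_i))^\vee\subset\mathcal S^\vee$, of class
$g-h_i$. Multiplication makes
$\mathcal N:=\mathcal N_1\otimes\mathcal N_2\otimes\mathcal N_3$ a line
subbundle of $\Sym^3\mathcal S^\vee$. Let $X\subset P^{(3)}_K$ be the zero
scheme of $f$ in $\Sym^3\mathcal S^\vee/\mathcal N$, that is,
\[
X=\{(\ell,x_1,x_2,x_3)\ :\ \ell\cdot Y=x_1+x_2+x_3\ \text{ or }\ \ell\subset Y\}.
\]
By Lemma~\ref{L:generic}, $X$ is smooth of dimension $8$. Forgetting the line
gives a proper morphism $\rho\colon X\to Y^3$. We consider two subschemes of
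$X$.

On $X$, the form $f$ is a section of $\mathcal N$. Its zero scheme is
$D:=P^{(3)}|_F$, which has dimension $7$. Thus
\[
[D]=3g-h_1-h_2-h_3\quad\text{in }\CH^1(X).
\]
The condition $x_1=x_i$ is the vanishing of the map
$\OO(-h_1)\to\mathcal S/\OO(-h_i)$. Imposing it for $i=2$ and $i=3$ cuts out
$\Phi:=X\cap P_K$, where $P$ is embedded diagonally in $P^{(3)}$. By
Lemma~\ref{L:generic} applied to $P$, the scheme $\Phi$ is smooth of dimension
$6$. Thus
\[
[\Phi]=(h_1+h_2-g)(h_1+h_3-g)\quad\text{in }\CH^2(X).
\]
Modulo the ideal $(h_1,h_2,h_3)$ of $\CH^*(X)$, we therefore have
\[
3g^2\cdot[\Phi]\equiv3g^4\equiv g^3\cdot[D]\equiv0.
\]
For the last step, note that $D$ lies over $F$, so that $g^3\cdot[D]$ is
divisible by $c=h_1(g-h_1)$ by Lemma~\ref{L:lines}. The projection formula now
gives $\rho_*(g^2\cdot[\Phi])\in I_3$.

It remains to identify this class. The morphism $\rho$ sends $\Phi$ to the
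small diagonal, a copy of $Y$. Given a geometric point $x$ of $Y$, choose
coordinates $t_0,\dots,t_5$ with $x=[1:0:\dots:0]$, and write
$f=t_0^2f_1+t_0f_2+f_3$ with $f_i$ of degree $i$ in $t_1,\dots,t_5$. The fiber
of $\Phi$ over $x$ is the scheme $\{f_1=f_2=0\}$ in the $\PP^4$ of lines
through $x$, on which $g$ is the hyperplane class. Since $\dim\Phi=6$, the
generic fiber is a surface, hence a complete intersection of degree $2$.
Therefore $\rho_*(g^2\cdot[\Phi])=2\delta_3$.
\end{proof}

\subsection{Injectivity of the cycle class map: proof of Theorem~\ref{T:cubic}}
Consider the correspondence
\[
\tau:=\Delta_Y-\frac13\sum_{a=0}^4h_1^ah_2^{4-a}\in\CH^4(Y\times Y).
\]
On cohomology it is the orthogonal projector onto the $22$-dimensional space
$\HH^4(Y)_{\mathrm{prim}}$. Since $\deg h^4=3$, we have $\tau_*[Y]=0$. Restrict
the diagonal of $\PP^5$ to $Y\times Y$. The excess intersection formula
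\cite[Theorem 6.3]{Ful}, with excess bundle $\OO_Y(3)$, gives
$3h_1\cdot\Delta_Y=\sum_{a+b=5}h_1^ah_2^b$. As $h^5=0$ on $Y$, this says that
$h_1\cdot\tau=0$. Consequently
\begin{equation}\label{E:kill}
(\tau^{\otimes m})_*I_m=0.
\end{equation}

We argue by induction on $m$, the case $m=0$ being trivial. Let
$z\in\CH^*(Y^m)$ be homologically trivial, and let $q_i\colon Y^m\to Y^{m-1}$
forget the $i$-th factor. Acting on that factor, $\Delta_Y-\tau$ sends $z$ to
$\frac13\sum_ah_i^{4-a}\cdot q_i^*q_{i*}(h_i^az)$. This is zero, because each
$q_{i*}(h_i^az)$ is homologically trivial on $Y^{m-1}$. Hence
$z=(\tau^{\otimes m})_*z$.

By Lemma~\ref{L:span} and \eqref{E:kill}, $z$ is then a linear combination of
the classes $\tau_\pi:=(\tau^{\otimes m})_*\Delta_\pi$. Each $\tau_\pi$ is an
exterior product, with a factor $(\tau^{\otimes k})_*\delta_k$ for each block
of size $k$. This factor vanishes for $k=1$ because $\tau_*[Y]=0$, and for
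$k\ge3$ by Proposition~\ref{P:small} and \eqref{E:kill}. Only partitions into
pairs remain, and it suffices to see that the corresponding $\tau_\pi$ are
linearly independent in cohomology.

For $m=1,3$ there are none. For $m=2$ there is one, and it pairs with primitive
classes $a_1\otimes a_2$ as the intersection form $(a_1,a_2)$, which is
nonzero. For $m=4$ there are three, and they give the multilinear forms
\[
(a_1,a_2)(a_3,a_4),\qquad(a_1,a_3)(a_2,a_4),\qquad(a_1,a_4)(a_2,a_3)
\]
on $\HH^4(Y)_{\mathrm{prim}}$. Choose orthogonal non-isotropic primitive
classes $a$ and $b$. Evaluating at $(a,a,b,b)$, $(a,b,a,b)$ and $(a,b,b,a)$
shows that the three forms are independent.\qed

\section{The Franchetta property for LLSS eightfolds}

\begin{proof}[Proof of Theorem~\ref{T:main}]
A class on the universal family over the moduli stack pulls back to the family
$\mathcal Z\to B$, with the same restrictions to the fibers. So it is enough to
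treat $\mathcal Z\to B$. Let $\zeta\in\CH^i(\mathcal Z)$ be a class whose
restriction $\zeta_b$ to a closed fiber $Z_b$ is homologically trivial. By
smooth and proper base change, its restriction $z\in\CH^i(Z)$ to the generic
fiber is homologically trivial as well.

Write $\Delta_Z=\sum_k\beta_k\circ\alpha_k$ as in Theorem~\ref{T:diag}. Each
$(\alpha_k)_*z$ is a homologically trivial class on some $Y^m$ with $m\le4$,
hence is zero by Theorem~\ref{T:cubic}. Therefore
\[
z=\sum_k(\beta_k)_*(\alpha_k)_*z=0.
\]
Thus $\zeta$ vanishes over a dense open subset of $B$. Restrict it to the
family over a smooth irreducible curve in $B$ that passes through $b$ and meets
this open set. The restriction vanishes on the generic fiber over the curve, so
its specialization $\zeta_b$ is zero \cite[\S20.3]{Ful}.
\end{proof}

\end{document}
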